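\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact limits on quantum non-locality in the presence of a minimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At first order, the generalized uncertainty principle shifts and rescales the fringes of the Franson experiment. Neither change alters the attainable violation of a Bell inequality. Here the experiment is solved without expanding in the deformation parameter, for every two-photon state and every one-dimensional deformed algebra with a minimal length $\ell$. For the postselection-free interferometer with arm difference $L$, the sharp CHSH bound is $2\sqrt{1+\mu^4}$ and the least local content is $\sqrt{1-\mu^4}$, where $\mu<1$ is the largest eigenvalue of an explicit matrix of order $\lceil L/2\ell\rceil$. Non-locality is therefore possible exactly when $L>2\ell$, and Tsirelson's bound is missed by an amount invisible to all orders of perturbation theory. For arbitrary analyzers acting in slots of length $M$, the largest violation of any Bell inequality is of order $M/\ell$ up to logarithms, and for $M\ll\ell$ heralded non-locality is of order $(M/\ell)^3$.
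\end{abstract}
\maketitle

\section{Introduction}

Quantum non-locality (QNL) emerged from the argument of Einstein, Podolsky and Rosen \cite{EPR} and became testable through Bell's inequalities \cite{Bell,CHSH}. Its strength is tied to the uncertainty principle \cite{OW}. In ordinary quantum mechanics the Clauser--Horne--Shimony--Holt (CHSH) expression reaches Tsirelson's value $2\sqrt2$ \cite{Tsirelson}, the fraction of pairs that admit a local description can vanish \cite{EPR2,BKP}, and other Bell inequalities are violated by arbitrarily large factors \cite{BRSW}.

Many approaches to quantum gravity predict a minimal length $\ell$. It is usually modeled by a generalized uncertainty principle (GUP) with a parameter $\beta$ \cite{KMM,Hoss}, and in one dimension it amounts to a cutoff on the wave number conjugate to position \cite{MNT,Abd,BPW}. One may ask which of the three properties above survive.

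The effect of GUP on the square of Bell's operator was studied in Ref.~\cite{AMS}. Aghababaei and Moradpour \cite{AM} then considered the Franson experiment \cite{Franson} and found a shift and a rescaling of the coincidence fringe at first order in $\beta$. Deformed observables were later inserted into Bell's inequality \cite{Bosso,MJT}. In particular, Ref.~\cite{Bosso} obtains a CHSH value above $2\sqrt2$ from spin operators whose eigenvalues are rescaled by a function of momentum. This concerns the values assigned to the outcomes, whereas we study their probabilities. Most recently, Ref.~\cite{MJ} proposed entanglement between branches of the canonical momentum in the first-order model. None of these works determines how far the detection probabilities of an interferometer can depart from local realism when $\ell>0$.

We solve this problem for the postselection-free Franson experiment, to all orders in $\beta$ and for all sources. The answer is given in Eqs.~(\ref{corr}), (\ref{Smax}) and (\ref{pL}). It involves Slepian's concentration eigenvalues, whose continuous version was used by Kiukas and Werner \cite{KW} for Bell tests with position measurements in ordinary quantum mechanics. Section II recalls the experiment, and Sec.~III treats it in the presence of a minimal length. Section IV extends the analysis to arbitrary analyzers acting in fixed slots and to all Bell inequalities, with the results (\ref{linear}) and (\ref{cubic}). The last section is a summary.

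\section{Franson experiment}

Two photons travel along separate beams in a normalized state $\psi(x_1,x_2)$, where $x_i$ is measured along beam $i$. Polarization plays no role. Each photon enters an interferometer whose arms differ in length by $L=c\Delta T$. Relative to the short arm, the long arm acts as $e^{i\phi}T$, where $\phi$ is the local setting and
\begin{equation}
T=e^{ikL},\qquad k=-i\partial_x .
\end{equation}
Let $C$ be the projector on the coincidence window $|x_1-x_2|<w$, with $w\le L/2$. For half-silvered mirrors and ideal detectors, the coincidence rate per pair is
\begin{equation}\label{Rc}
R_c=\frac1{16}\big\|C(1+e^{i\phi_1}T_1)(1+e^{i\phi_2}T_2)\psi\big\|^2 .
\end{equation}
Franson neglects the side peaks $CT_i\psi$ and takes the total energy $\Delta E$ to be sharp. With $R_0=\langle C\rangle$, this gives \cite{Franson}
\begin{equation}\label{fringe}
R_c=\frac{R_0}{4}\cos^2\frac{\phi_1+\phi_2+\Delta E\,\Delta T/\hbar}{2}.
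\end{equation}
The result of Ref.~\cite{AM} is Eq.~(\ref{fringe}) with corrections of order $\beta$ to $\Delta E$ and $R_0$. The first can be absorbed into $\phi_2$, and the second cancels from normalized correlations. Hence the range of a Bell expression is unchanged in that approximation.

The selection of coincidences also opens a loophole, since the ideal fringe has a local model \cite{Aerts}. The loophole is closed by replacing the first mirror with a switch that sends alternate bins into the long and short arms \cite{Brendel,Vedovato}. Let $\Pi$ be the indicator function of the bins $|x-2jL|<L/2$, $j\in\mathbb Z$, so that $T\Pi T^\dagger=1-\Pi$. The amplitude at the output port $a=\pm1$ is obtained by applying $(1-\Pi+ae^{i\phi}T\Pi)/\sqrt2$. The port is the outcome, no event is discarded, and
\begin{eqnarray}
p(a,b|\phi_1,\phi_2)&=&\Big\langle\frac{1+aA(\phi_1)}2\otimes\frac{1+bA(\phi_2)}2\Big\rangle,\nonumber\\
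A(\phi)&=&e^{i\phi}T\Pi+e^{-i\phi}\Pi T^\dagger .\label{A}
\end{eqnarray}

We use two measures of QNL. The first is the value of a Bell expression $\sum_{mn}c_{mn}\mathcal E(\phi_{1m},\phi_{2n})$, where $\mathcal E=\sum_{ab}ab\,p$. The CHSH expression $S$ has $c_{mn}=(-1)^{mn}$ with $m,n\in\{0,1\}$, and local models obey $|S|\le2$. The second is the local content $p_{\rm L}$ \cite{EPR2}. This is the largest number for which some local model $p_{\rm loc}$ satisfies $p\ge p_{\rm L}\,p_{\rm loc}$ for all outcomes and phases. If $p_{\rm L}=1$, no Bell inequality is violated.

\section{Franson experiment in the presence of a minimal length}

Consider the algebra $[X,P]=i\hbar f(P)$, with $f$ even and positive. The wave number conjugate to $X$ is $k=\int_0^P dp/\hbar f(p)$, and its range is an interval $(-K,K)$. The minimal position uncertainty is \cite{MNT,Abd,BPW}
\begin{equation}
\ell=\frac{\pi}{2K}.
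\end{equation}
For $f=1+\beta P^2$ one has $\ell=\hbar\sqrt\beta$ \cite{KMM}. Physical states are wave functions with wave numbers in this range, and position is the unsharp observable with density $|\psi(x)|^2$ \cite{Abd}.

A photon moving toward its interferometer has $k>0$. Our model is therefore that of Sec.~II, with routing and detection decided by position along the beam and with
\begin{equation}\label{band}
0<k_1,k_2<K .
\end{equation}
The state is otherwise arbitrary, so every correction to the levels or lifetimes of the emitter is included. All bounds below extend to mixed states by convexity.

We begin with the half-silvered mirrors. Since $C$ commutes with $T_1T_2$, expanding Eq.~(\ref{Rc}) gives the exact rate
\begin{eqnarray}
16R_c&=&2R_0+2\,{\rm Re}\big[e^{i(\phi_1+\phi_2)}\Gamma\big]+\sum_i\langle T_i^\dagger CT_i\rangle\nonumber\\
&&+\,2\,{\rm Re}\big[e^{i(\phi_1-\phi_2)}\langle T_2^\dagger CT_1\rangle\big]\nonumber\\
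&&+\,2\,{\rm Re}\sum_ie^{i\phi_i}\langle CT_i+T_iC\rangle ,\label{exact}
\end{eqnarray}
where $\Gamma=\langle Ce^{i(k_1+k_2)L}\rangle$. For a sharp total wave number, the first two terms reproduce Eq.~(\ref{fringe}) and the form found in Ref.~\cite{AM}.

At fixed $k_1+k_2$, the wave number conjugate to $x_1-x_2$ is $(k_1-k_2)/2$. It lies in $(-K/2,K/2)$ and fills this interval when $k_1+k_2=K$. For a normalized function with wave numbers in $(-\Omega,\Omega)$, the largest probability of an interval of length $2w$ is $\lambda_0(\Omega w)<1$. Here $\lambda_0(z)$ is the top eigenvalue of the kernel $\sin[z(x-y)]/[\pi(x-y)]$ on $[-1,1]$ \cite{SP}. Hence
\begin{equation}\label{ceiling}
|\Gamma|\le R_0\le\lambda_0\Big(\frac{\pi w}{4\ell}\Big).
\end{equation}
Both inequalities approach equality when $k_1+k_2$ is concentrated near $K$ and the relative wave function approaches the extremal one. Thus Eq.~(\ref{ceiling}) is the sharp ceiling on the Franson fringe over all sources.

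We turn to the switched interferometer. Only $\Pi_Q=Q\Pi Q$ enters Eq.~(\ref{A}), where $Q$ projects on $0<k<K$. One may worry that a sharp switch creates forbidden wave numbers. However, a switch that acts within the physical space through $\sqrt{\Pi_Q}$ and $\sqrt{1-\Pi_Q}$ gives the same probabilities, because $\sqrt{1-\Pi_Q}\,T\sqrt{\Pi_Q}=T\Pi_Q$.

Write $k=q+m\pi/L$ with $0<q<\pi/L$. Both $T$ and $\Pi$ conserve $q$. The allowed values of $m$ are $0,\dots,n(q)-1$, where
\begin{equation}\label{N}
n(q)\le N=\Big\lceil\frac{KL}{\pi}\Big\rceil=\Big\lceil\frac{L}{2\ell}\Big\rceil ,
\end{equation}
with equality for all sufficiently small $q$. At fixed $q$ we have $T=e^{iqL}J$, with $J={\rm diag}\,[(-1)^m]$. The Fourier series of $\Pi$ gives $\Pi_Q=(1+G_n)/2$, where $G_n$ is the $n\times n$ matrix with zero diagonal and
\begin{equation}\label{G}
(G_n)_{mm'}=\frac{2\sin[\pi(m-m')/2]}{\pi(m-m')} .
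\end{equation}
Let $\mu_n$ be its largest eigenvalue. As $G_n$ is a principal submatrix of $G_N$, we have $\mu_n\le\mu_N$. Moreover $\mu_N<1$, since a nonzero trigonometric polynomial cannot vanish on half a period.

The matrix $G_n$ connects only indices of opposite parity, so $JG_n=-G_nJ$. With $\theta=\phi+qL$, Eq.~(\ref{A}) becomes
\begin{equation}
A=\cos\theta\,J+i\sin\theta\,JG_n .
\end{equation}
An eigenvector $v$ of $G_n$ with eigenvalue $\mu>0$ spans, together with $Jv$, an invariant two-dimensional block. In a basis of this block that does not depend on $\phi$,
\begin{equation}\label{block}
A=\cos\theta\,\sigma_z+\mu\sin\theta\,\sigma_x .
\end{equation}
The kernel of $G_n$ splits into eigenvectors of $J$, each of which can be embedded in a block with $\mu=0$. Therefore $p$ is a mixture, with weights independent of the settings, of two-qubit experiments with observables (\ref{block}) and parameters $\mu,\mu'\le\mu_N$. We put
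\begin{equation}
\kappa=\mu_N^2 .
\end{equation}

Take one such experiment, with state $\rho$. The observables are real, so we may replace $\rho$ by its real part. The dephasing channel
\begin{equation}
\Lambda_\mu(\rho)=\tfrac12(1+\mu)\rho+\tfrac12(1-\mu)\sigma_z\rho\sigma_z
\end{equation}
preserves $\sigma_z$ and multiplies $\sigma_x$ and $\sigma_y$ by $\mu$. The experiment thus amounts to sharp measurements of $\cos\theta\,\sigma_z+\sin\theta\,\sigma_x$ on the real state $\rho'=(\Lambda_\mu\otimes\Lambda_{\mu'})\rho$. The number $y={\rm tr}(\rho'\sigma_y\otimes\sigma_y)$ satisfies $|y|\le\mu\mu'\le\kappa$.

We now use the decomposition of real two-qubit states due to Caves, Fuchs and Rungta \cite{CFR}. The matrix $\sqrt{\rho'}(\sigma_y\otimes\sigma_y-y)\sqrt{\rho'}$ is real, symmetric and traceless. Its diagonal therefore vanishes in some real orthonormal basis $e_i$: choose a unit vector on which the quadratic form vanishes, and repeat in its orthogonal complement. The vectors $\sqrt{\rho'}e_i$ decompose $\rho'$ into real pure states, each with $\langle\sigma_y\otimes\sigma_y\rangle=y$. Local orthogonal maps bring each of these to $\cos\vartheta|00\rangle+\sin\vartheta|11\rangle$, with $0\le\vartheta\le\pi/4$ and $s=\sin2\vartheta=|y|$. Consequently $p$ is a mixture of the distributions
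\begin{eqnarray}
P_{ab}&=&\tfrac14\big[1+\gamma(a\cos\alpha_1+b\cos\alpha_2)+ab\,\mathcal E_s\big],\nonumber\\
\mathcal E_s&=&\cos\alpha_1\cos\alpha_2+s\sin\alpha_1\sin\alpha_2 ,\label{Ps}
\end{eqnarray}
where $0\le s\le\kappa$, $\gamma=\sqrt{1-s^2}$ and $\alpha_i=\pm\phi_i+{\rm const}$.

Conversely, concentrate $q_1$ and $q_2$ near zero and prepare $(|00\rangle+|11\rangle)/\sqrt2$ in the blocks with $\mu=\mu_N$. For $N=1$, use the single mode $m=0$. Then, uniformly in the phases,
\begin{equation}\label{limit}
\mathcal E(\phi_1,\phi_2)\longrightarrow\mathcal E_\kappa(\phi_1,\phi_2).
\end{equation}
The maximum of $\sum c_{mn}\mathcal E_s$ over the angles is convex and even in $s$, and so it is nondecreasing for $s\ge0$. For any coefficients $c_{mn}$, the supremum over states and phases is therefore
\begin{equation}\label{corr}
\sup\sum_{mn}c_{mn}\mathcal E=\max_{\alpha}\sum_{mn}c_{mn}\mathcal E_\kappa(\alpha_{1m},\alpha_{2n}).
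\end{equation}
The CHSH maximum of $\mathcal E_s$ is $2\sqrt{1+s^2}$ \cite{Gisin}. We arrive at the sharp bound
\begin{equation}\label{Smax}
S_{\max}=2\sqrt{1+\mu_N^4}<2\sqrt2 .
\end{equation}

For the local content we need a local part of weight $\gamma$ in Eq.~(\ref{Ps}). This is the coplanar case of the decomposition of Portmann, Branciard and Gisin \cite{PBG}. Their general result relies on a numerical check, so we derive the case we need. The case $s=0$ is a product state. For $0<s<1$, relabel the outcomes so that $0\le\alpha_i\le\pi$, and put
\begin{equation}
\cos\alpha_1=\tanh u,\quad\cos\alpha_2=\tanh v,\quad\cosh h=1/s ,
\end{equation}
with $h>0$ and with infinite $u,v$ understood as limits. Then
\begin{equation}
P_{\pm\mp}=\frac{s\,[\cosh(u-v\pm h)-1]}{4\cosh u\cosh v},
\end{equation}
and $P_{+-}-P_{-+}=\gamma(\tanh u-\tanh v)/2$. Define
\begin{equation}
H(u,v)=\begin{cases}0,&u-v\le-h,\\ P_{+-},&|u-v|\le h,\\ P_{+-}-P_{-+},&u-v\ge h.\end{cases}
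\end{equation}
The probabilities $P_{\pm\mp}$ have double zeros on the lines $u-v=\mp h$, so $H$ is continuously differentiable. Thus $\varrho=-\partial_u\partial_vH$ has no singular part. It vanishes outside the strip $|u-v|\le h$, and inside the strip
\begin{equation}
\varrho(u,v)=\frac{1+s\sinh u\sinh v}{4\cosh^2u\cosh^2v}.
\end{equation}
This is positive, because $2\sinh u\sinh v\ge1-\cosh h$ there.

Take hidden variables $(\xi,\zeta)$ with unnormalized density $\varrho$, and let $a={\rm sgn}(u-\xi)$ and $b={\rm sgn}(v-\zeta)$. The weight of $(+,-)$ is $H(u,v)$. The limits $v\to-\infty$ and $u\to\infty$ show that the marginal weights are $\gamma(1+a\tanh u)/2$ and $\gamma(1+b\tanh v)/2$, and that the total weight is $\gamma$.

After this model is subtracted from $P_{ab}$, every marginal equals $(1-\gamma)/2$. The remainder therefore has off-diagonal entries $r=P_{+-}-H$ and diagonal entries $(1-\gamma)/2-r$. In the strip $r=0$. For $d=|u-v|\ge h$, we use $4\cosh u\cosh v\ge e^d$ to find
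\begin{equation}
0\le r=\frac{s\,[\cosh(d-h)-1]}{4\cosh u\cosh v}\le\frac{se^{-h}}2=\frac{1-\gamma}2 .
\end{equation}
The remainder is thus nonnegative. Mixing these models gives $p_{\rm L}\ge\sqrt{1-\kappa^2}$ for every state.

For the converse, let $\kappa>0$ and use the chained inequality \cite{BC} as in Refs.~\cite{BKP,PBG}. Assign the phases $\phi_m=\arccos(\tanh mh)$, $-n\le m<n$, alternately to the two observers, now with $\cosh h=1/\kappa$. Add the probabilities that neighboring settings give different outcomes and the probability that the two end settings give equal outcomes. This sum is at least $1$ in a local model, so it is at least $p_{\rm L}$ for $p$. In the limit (\ref{limit}), a neighboring pair contributes
\begin{equation}
\tfrac12\sqrt{1-\kappa^2}\,\big[\tanh(mh+h)-\tanh(mh)\big],
\end{equation}
while the end term vanishes as $n\to\infty$. The sum telescopes, and we obtain
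\begin{equation}\label{pL}
\inf_\psi p_{\rm L}=\sqrt{1-\mu_N^4}>0 .
\end{equation}

The first four cases follow directly from Eq.~(\ref{G}):
\begin{center}
\begin{tabular}{cccc}
\hline
$L/\ell$&$\mu_N$&$S_{\max}$&$\inf p_{\rm L}$\\
\hline
$(0,2]$&$0$&$2$&$1$\\
$(2,4]$&$2/\pi$&$2.16$&$0.91$\\
$(4,6]$&$2\sqrt2/\pi$&$2.57$&$0.59$\\
$(6,8]$&$\ 2(1+\sqrt{13})/(3\pi)\ $&$2.77$&$0.30$\\
\hline
\end{tabular}
\end{center}
In particular, this interferometer can violate a Bell inequality if and only if $L>2\ell$.

The matrix $(1+G_N)/2$ is Slepian's prolate matrix with bandwidth parameter $1/4$. Its top eigenvalue differs from $1$ by $2^{9/4}\sqrt{\pi N}(1+\sqrt2)^{-2N}[1+o(1)]$ as $N\to\infty$ \cite{Slepian}. Hence
\begin{eqnarray}
2\sqrt2-S_{\max}&\sim&2^{19/4}(\pi N)^{1/2}(1+\sqrt2)^{-2N},\nonumber\\
\inf p_{\rm L}&\sim&2^{21/8}(\pi N)^{1/4}(1+\sqrt2)^{-N}.\label{asym}
\end{eqnarray}
For the quadratic GUP, $2N\simeq L/(\hbar\sqrt\beta)$. Both quantities in Eq.~(\ref{asym}) are positive for every $\beta>0$, yet they vanish faster than any power of $\beta$. No order of perturbation theory can detect them.

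\section{General analyzers in the presence of a minimal length}

Divide each beam into fixed slots $I_j$ of length $M$. We now allow each observer any measurements whose outcomes $(j,a)$ are described by positive operators supported in $L^2(I_j)$ and summing to the identity. Outcomes may be merged afterwards. This class contains the switched interferometer, for which $M=2L$, together with its multi-arm and time-resolved versions.

Let $\psi_{jj'}$ be the restriction of $\psi$ to $I_j\times I_{j'}$. The probabilities are a sum of contributions from these unnormalized pure states. We write $\|\psi_{jj'}\|_1$ for the sum of the Schmidt coefficients, which is the trace norm of the kernel $\psi_{jj'}$. The local phase $e^{-iK(x_1+x_2)/2}$ does not change these coefficients. When estimating them, we may therefore assume
\begin{equation}\label{bern}
\|\partial_1^m\partial_2^n\psi\|\le\Omega^{m+n},\qquad\Omega=\frac K2=\frac{\pi}{4\ell}.
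\end{equation}

Consider first a Bell expression $\mathcal B$, that is, any real linear function of the probabilities. Its violation is the ratio $|\mathcal B(p)|/\max|\mathcal B(p_{\rm loc})|$. Let $\nu_{\max}$ be the supremum of this ratio over all expressions, states and analyzers. A normalized pure state with Schmidt coefficients $s_i$ has ratio at most $2(\sum_is_i)^2-1$, for any number of settings and outcomes \cite{LN}. The ratio for $\psi$ is thus at most $2\sum_{jj'}\|\psi_{jj'}\|_1^2-1$.

Expand $\psi_{jj'}=\sum_{n\ge0}c_n(x_1)g_n(x_2)$ in the orthonormal cosine basis of $I_j$. Then $\|\psi_{jj'}\|_1\le\sum_n\|g_n\|$ and $\sum_n(\pi n/M)^2\|g_n\|^2=\|(\partial_1\psi)_{jj'}\|^2$. Apply the Cauchy--Schwarz inequality with the weights $1+\pi^2n^2/(\Omega M)^2$, whose reciprocals sum to at most $1+\Omega M/2$. This gives
\begin{eqnarray}
\sum_{jj'}\|\psi_{jj'}\|_1^2&\le&\Big(1+\frac{\Omega M}2\Big)\Big(1+\frac{\|\partial_1\psi\|^2}{\Omega^2}\Big)\nonumber\\
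&\le&2+\Omega M .\label{trace}
\end{eqnarray}

For a lower bound, put $N=\lceil M/4\ell\rceil$, in agreement with Eq.~(\ref{N}). Let $g$ be normalized, with wave numbers in $(0,\delta)$. For small $\delta$, the functions $g(x)e^{2\pi imx/M}$, $0\le m<N$, are orthonormal and obey Eq.~(\ref{band}). Given a measurement on $\mathbb C^N$, perform it in every slot on the orthonormal functions $M^{-1/2}e^{2\pi imx/M}$, assign their orthogonal complement to any outcome, and forget $j$. By Poincar\'e's inequality, $g$ differs from its slotwise average by $O(\delta M)$ in norm. Every correlation of two $N$-level systems is therefore approached as $\delta\to0$.

When $n$ is a power of two, $n$-level systems achieve a ratio of at least a constant times $n/\ln^2n$ \cite{BRSW}. Together with Eq.~(\ref{trace}), this yields
\begin{equation}\label{linear}
\frac{c_1N}{\ln^2N}\le\nu_{\max}\le3+\frac{\pi M}{2\ell}\le3+2\pi N
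\end{equation}
for $N\ge2$, with an absolute constant $c_1>0$. The upper bound holds for every $M$. For $\ell=0$, the same construction gives $\nu_{\max}=\infty$ for every $M$. Thus $\nu_{\max}$ is finite if and only if there is a minimal length.

Consider next short slots. Call a local model heralded if its hidden variable fixes $j$ and $j'$ independently of the settings. This is the relevant class when the slots are registered before the settings are chosen, as in Ref.~\cite{Popescu}. Define
\begin{equation}
D=\inf_{p_{\rm loc}}\ \sup_{\rm settings}\ \sum_{\rm outcomes}|p-p_{\rm loc}| ,
\end{equation}
where $p_{\rm loc}$ is heralded, and let $D_{\max}$ be the supremum over states and analyzers. An upper bound on $D$ also bounds the distance to all local models.

We first treat one pure state $\sum_{i\ge0}s_i|ii\rangle$, with $s_0$ the largest coefficient and $t=\sum_{i\ge1}s_i>0$. By homogeneity, take $s_0=1$. For measurement operators $E_a$ and $F_b$, put $p_a=\langle0|E_a|0\rangle$ and $q_b=\langle0|F_b|0\rangle$. Apart from a positive term of total weight at most $t^2$, the outcome weights are
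\begin{equation}\label{first}
p_aq_b+2\,{\rm Re}\sum_{i\ge1}s_i\langle0|E_a|i\rangle\langle0|F_b|i\rangle .
\end{equation}
With respect to $p_a$, the variable $\langle0|E_a|i\rangle/p_a$ has mean zero. Its mean square modulus is at most one, since $|\langle0|E_a|i\rangle|^2\le p_a\langle i|E_a|i\rangle$. The same holds for $F_b$. Separating real and imaginary parts, we write Eq.~(\ref{first}) as a mixture, with weights $s_i/2t$, of terms
\begin{equation}\label{uv}
p_aq_b(1+\tau u_av_b),\qquad\tau=4t .
\end{equation}
Here $u$ and $v$ are real, with mean zero and variance at most one.

Let $n(a)$ be the least integer $n\ge0$ with $|u_a|\le2^n$. Let the observers share independent uniform signs $\epsilon_0,\epsilon_1,\dots$, and set
\begin{equation}
U_a=\frac{\epsilon_{n(a)}u_a}{2^{n(a)+1}},\quad V_b=\tau v_b\!\!\sum_{n:\,8\tau|v_b|2^n\le1}\!\!2^{n+1}\epsilon_n ,
\end{equation}
with $V_b=0$ if $v_b=0$. Both have modulus at most $1/2$. Hence $p_a(1+U_a-\bar U)$ and $q_b(1+V_b-\bar V)$ are valid local response probabilities, where bars denote means with respect to $p_a$ and $q_b$.

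The average of $U_aV_b$ over the signs is $\tau u_av_b-r_{ab}$. Here $r_{ab}=\tau u_av_b$ if $8\tau|v_b|2^{n(a)}>1$, and $r_{ab}=0$ otherwise. Since $2^{n(a)}\le1+2|u_a|$,
\begin{equation}
|r_{ab}|\le8\tau^2(|u_a|+2u_a^2)\,v_b^2 ,
\end{equation}
whose mean is at most $24\tau^2$. Subtracting the two means leaves $u_av_b$ unchanged and multiplies this error by at most four. The model thus reproduces Eq.~(\ref{uv}) within $96\tau^2=1536\,t^2$. Replacing the omitted positive term by any local model of the same weight costs at most $2t^2$. Applying this to each $\psi_{jj'}$ gives
\begin{equation}\label{Dt}
D\le1538\sum_{jj'}t_{jj'}^2 .
\end{equation}

To bound this sum, choose units with $M=1$ and assume $\Omega\le1$. The number $t_{jj'}$ is the trace-norm distance from $\psi_{jj'}$ to the product functions. Expand the entire function $\psi$ about any point $z$ of the square $I_j\times I_{j'}$. Each monomial in the displacements $y_1,y_2$ is a product function of norm at most one. With $\psi_i=\partial_i\psi$, the linear part is $\psi+\psi_1y_1+\psi_2y_2$. It becomes a product if we drop either linear term or add $\psi_1\psi_2y_1y_2/\psi$. Therefore $t_{jj'}\le Y(z)+Z(z)$, where
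\begin{eqnarray}
Y&=&\min\big(|\psi_1|,|\psi_2|,|\psi_1\psi_2/\psi|\big),\nonumber\\
Z&=&\sum_{m+n\ge2}\frac{|\partial_1^m\partial_2^n\psi|}{m!\,n!}.
\end{eqnarray}
Integrating over $z$ gives $\sum t_{jj'}^2\le(\|Y\|+\|Z\|)^2$. By Eq.~(\ref{bern}), $\|Z\|\le e^{2\Omega}-1-2\Omega\le5\Omega^2$. Replacing both $|\psi_i|$ in $Y$ by the larger one shows that
\begin{equation}\label{Y}
Y^2\le2\sum_{i=1}^2\frac{|\psi_i|^4}{|\psi|^2+|\psi_i|^2}.
\end{equation}

The function $\Phi(\xi,\zeta)=\zeta^2\arctan(\xi/\zeta)$, set to zero at $\zeta=0$, is continuously differentiable. It satisfies $\partial_\xi\Phi=\zeta^3/(\xi^2+\zeta^2)$ and $|\partial_\zeta\Phi|\le(\pi+\frac12)|\zeta|$. For a real, square-integrable, band-limited function $u(x)$, integrating $d\Phi(u,u')/dx$ over the line gives
\begin{equation}
\int\frac{u'^4}{u^2+u'^2}\,dx\le4\int|u'u''|\,dx .
\end{equation}
The same bound holds with moduli for complex $u$. To see this, apply $(a+b)^2/(c+d)\le a^2/c+b^2/d$ to the contributions of the real and imaginary parts. Equations (\ref{Y}) and (\ref{bern}) now give $\|Y\|^2\le16\Omega^3$. Restoring $M$, we have
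\begin{equation}\label{tsum}
\sum_{jj'}t_{jj'}^2\le81\,(\Omega M)^3,\qquad\Omega M\le1 .
\end{equation}

The exponent cannot be improved. Fix two orthonormal Schwartz functions $g_0,g_1$ obeying Eq.~(\ref{band}), and take $\psi=(g_0\otimes g_1-g_1\otimes g_0)/\sqrt2$. Each $\psi_{jj}$ is antisymmetric and of rank two, so it is proportional to a singlet. Expanding about $x_1=x_2$, the total weight of these singlets as $M\to0$ is
\begin{equation}
W\sim\frac{M^3}{12}\int|g_0g_1'-g_1g_0'|^2dx .
\end{equation}
The integral is positive because $g_0$ and $g_1$ are analytic and linearly independent.

In each slot, use the optimal CHSH settings $m,n\in\{0,1\}$ for its singlet. The expression
\begin{equation}
\sum_{mn}\sum_{jab}\big[(-1)^{mn}ab-\tfrac12\big]\,p(j,a;j,b|m,n)
\end{equation}
equals $(2\sqrt2-2)W$, while it is nonpositive for heralded local models. Its coefficients have modulus at most $3/2$, so $D\ge(\sqrt2-1)W/3$. By scaling, $D_{\max}$ depends only on $M/\ell$. With Eqs.~(\ref{Dt}) and (\ref{tsum}), we conclude that
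\begin{equation}\label{cubic}
c_2\Big(\frac M\ell\Big)^3\le D_{\max}\le c_3\Big(\frac M\ell\Big)^3
\end{equation}
for all sufficiently small $M/\ell$, with absolute constants $c_2,c_3>0$.

Without heralding, the upper bound still holds, but we do not know the exact rate. An adaptation of Eberhard's construction \cite{Eberhard} shows that some violation always remains. Let $g$ be a normalized physical state, and let $\chi_j$ be the indicator function of $I_j$. Let $E$ and $F$ project on the spans of $\chi_jg$ and $\chi_je^{i\delta x}g$, respectively, for $|j|\le j_0$. For large $j_0$ and small $\delta>0$, both $\eta=\|Eg\|^2$ and $\eta'=\|Fg\|^2$ exceed $2/3$.

These spanning functions are linearly independent and have compact support. Their Fourier transforms are entire, so their projections on $0<k<K$ remain independent. Hence there is a physical vector $g_*$ with $Eg_*=0$ and $Fg_*=Fg$. In the unnormalized state $g\otimes g-g_*\otimes g_*$,
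\begin{eqnarray}
&&\langle E\otimes E+E\otimes F+F\otimes E-F\otimes F\rangle\nonumber\\
&&\quad-\langle E\otimes1+1\otimes E\rangle=\eta(\eta+2\eta'-2)>0 .\qquad
\end{eqnarray}
This violates the Clauser--Horne inequality \cite{CH} for every $M>0$.

\section{Summary}

The first-order corrections of Ref.~\cite{AM} move the Franson fringe without changing the attainable QNL. The exact treatment shows that a minimal length reduces it. For the switched interferometer, Eqs.~(\ref{corr}), (\ref{Smax}) and (\ref{pL}) give the sharp bounds on all correlation Bell expressions and on the local content. They depend on the deformation only through $\lceil L/2\ell\rceil$.

The threshold $L=2\ell$ and the gap to Tsirelson's bound belong to that interferometer, since other analyzers can avoid them. Equations (\ref{linear}) and (\ref{cubic}) apply to all analyzers acting in fixed slots. They limit the violation of every Bell inequality to $O(M/\ell)$ for long slots and suppress QNL at least cubically for short ones.

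These conclusions concern one photon per beam, without internal degrees of freedom, routed and detected by position. For a Planckian $\ell$ and a laboratory interferometer, the gap (\ref{asym}) is far too small to observe. The derivations use only the width of the band (\ref{band}), however, so they also apply to ordinary photons whose wave numbers are confined to any interval of length $K$.

\end{document}
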